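\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{clm}[lem]{Claim}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\Ax}{\mathcal A}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}

\title[Intersections of conjugates of Magnus subgroups]{A sharp bound for the intersections of conjugates of Magnus subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ and $N$ be Magnus subgroups of a one-relator group $G$. Collins proved that $gMg^{-1}\cap N$ is cyclic whenever $g\notin NM$. We show that all these intersections, taken together, lie in at most three conjugacy classes of maximal cyclic subgroups of $N$. The bound drops to two if $M=N$, and to one if the bases of $M$ and $N$ are disjoint. All three bounds are attained.
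\end{abstract}

\maketitle

\section{Introduction}

Let $G=\langle X : r=1\rangle$ be a one-relator group, with $r$ cyclically reduced. If $S\subset X$ leaves out at least one letter of $r$, then the subgroup generated by $S$ is called a \emph{Magnus subgroup}, and the Freiheitssatz \cite{LS} identifies it with the free group $F(S)$. Magnus subgroups are the edge groups of the splittings by which one-relator groups are usually analysed. The intersections of their conjugates therefore control the stabilisers of paths in the associated trees. The basic result about these intersections is due to Collins \cite{C2}.

\begin{Thm}[Collins]\label{collins}
Let $M=F(S)$ and $N=F(T)$ be Magnus subgroups of $G$, possibly equal. If $g\notin NM$, then $gMg^{-1}\cap N$ is cyclic.
\end{Thm}

Here and below, cyclic groups may be trivial. Theorem \ref{collins} treats one double coset at a time and does not restrict which cyclic subgroups arise. Infinitely many double cosets can give a nontrivial intersection, as already happens in $\Z^2$. Our main result is that, whatever the relator, three cyclic subgroups account for all of them.

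\begin{Thm}\label{main}
Let $M=F(S)$ and $N=F(T)$ be Magnus subgroups of $G=\langle X:r=1\rangle$. There are three cyclic subgroups of $N$ such that, for every $g\notin NM$, the group $gMg^{-1}\cap N$ is conjugate in $N$ to a subgroup of one of them.

Two cyclic subgroups suffice if some letter of $r$ lies outside $S\cup T$, and in particular if $M=N$. One suffices if $S\cap T=\emptyset$. Each of the three numbers is best possible.
\end{Thm}

Theorem \ref{collins} had been proved for $M=N$ by Bagherzadeh \cite{Ba} and for $S\cap T=\emptyset$ by Brodski\u\i\ \cite{Br}. The remaining intersection $M\cap N$ was described by Collins \cite{C1} and Howie \cite{H2}. More recently, Howie and Short \cite{HS} extended Theorem \ref{collins} to one-relator products of locally indicable groups, again one double coset at a time. Jaikin-Zapirain and Linton showed that Magnus subgroups are strongly inert \cite{JL}, \cite[Theorem 2.3.3]{LN}. That result bounds a sum of reduced ranks over all double cosets, but cyclic intersections contribute nothing to the sum.

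If $G$ is hyperbolic, then Magnus subgroups are quasiconvex \cite{Li}, so only finitely many double cosets matter. By the proof of Gersten's conjecture announced in \cite{O}, which we do not use, this covers all finitely generated $G$ without Baumslag--Solitar subgroups. It gives no uniform bound. For general $G$ and general pairs $M,N$, we know of no earlier proof that finitely many cyclic subgroups suffice.

Our method owes most to Louder and Wilton \cite{LW}. The subgroup $H(Y)$ that we attach to a conjugacy diagram $Y$ is a form of their one-relator pushout, and the graph theory in Lemma \ref{block} is that of their up-down lemma. Claim \ref{full}, which gives the bound of two, is essentially a case of their dependence theorem. When $S\cup T$ contains every letter of $r$, the conclusion of that claim can fail, and most of this article analyses how it fails. We also use left orders on diagrams as in \cite{DH,HS}, the corner count of Duncan and Howie \cite{DH}, and cocycles with values in affiliated operators, in the spirit of \cite{PT,JL}.

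\section{Plan of the proof of Theorem \ref{main} and the simple cases}\label{plan}

The upper bounds are proved in Sections \ref{plan}--\ref{tech}, and the examples are in Section \ref{final}. We quote the results of Section \ref{tech} as we need them. Lemmas \ref{tri}--\ref{pair} depend only on the definitions of this section and Lemma \ref{circuit}, and nothing in Section \ref{tech} depends on Sections \ref{bridged} and \ref{unbridged}.

\subsection*{Initial reductions}
\begin{enumerate}
\item[(i)] A \emph{class} is a conjugacy class of maximal cyclic subgroups of $N$. It \emph{occurs} if one of its members meets some $gMg^{-1}$ with $g\notin NM$ nontrivially. By Theorem \ref{collins}, it suffices to bound the number $\nu$ of classes that occur.
\item[(ii)] Any finitely many classes that occur already do so in a finite subpresentation. So we take $X$ to be finite.
\item[(iii)] If $r$ is a proper power, then $\nu=0$ \cite{C1,HS}. So we assume that it is not.
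\item[(iv)] If every letter of $r$ lies in $S\cup T$, the other generators form a free factor of $G$ which does not affect $\nu$. In that case we take $X=S\cup T$.
\end{enumerate}

\subsection*{Subgroups containing the relator}
Put $F=F(X)$. The letters $H$ and $P$ always denote finitely generated subgroups of $F$ that contain $r$. Let $R_H$ be the normal closure of $r$ in $H$, and put $\bar H=H/R_H$. This is a torsion-free one-relator group, so it is locally indicable and left-orderable \cite{Br,H1}. It maps to $\bar F=G$, not necessarily injectively.

Let $W_H$ be the quotient by $H$ of the Cayley tree of $F$, with a single $2$-cell attached along $r$. We identify the $2$-cells of its universal cover $\wt W_H$, called \emph{cells}, with the elements of $\bar H$.

A \emph{position} is an edge of the path from $1$ to $r$ in the Cayley tree. The positions in one $H$-orbit form a \emph{family}. For $s,s'$ in a family, let $[s:s']\in H$ be the element taking $s'$ to $s$. Then the edge $s$ of a cell $\sigma$ is the edge $s'$ of the cell $\sigma[s:s']$. No proper nonempty subword of $r$ is trivial in $G$ \cite{W}, so $[s:s']\ne1$ in $G$ if $s\neq s'$. A left order on $\bar H$ thus orders each family, by $s<s'$ if $[s:s']>1$. We shall use the following observation repeatedly.
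\begin{equation}\label{top}
\parbox{0.84\textwidth}{If $s$ is greatest in its family, then every other cell containing the edge $s$ of $\sigma$ is lower than $\sigma$. If $s$ is least, then every such cell is higher.}
\end{equation}

For a letter $t$ of $r$, call $H$ \emph{$t$-full} if no family of positions labelled $t$ is a singleton. Say that $H$ \emph{carries} a class if a nontrivial element of one of its members is conjugate in $F$ into $H$.

\begin{lem}\label{two}
A subgroup $P$ of rank two carries at most two classes. If it carries two, then it is $t$-full for every letter $t\notin T$ of $r$, and every nontrivial cyclically reduced word that is conjugate into $P$ contains a letter of $T$.
\end{lem}
\begin{proof}
The edges labelled in $T$ form a proper subgraph of the core graph of $P$. Such a subgraph has at most one circuit, unless the core consists of two disjoint circuits labelled in $T$ and an arc joining them. In that case $r$ crosses each edge of the arc an even number of times, and every nontrivial reduced loop runs round one of the circuits.
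\end{proof}

\subsection*{Affine actions}
Let $D$ be the division closure of $\Q\bar H$ in the ring of operators affiliated to the von Neumann algebra of $\bar H$. We need three known facts; see also \cite[Section 2.3]{JL}.
\begin{enumerate}
\item[(D1)] $D$ is a division ring \cite{JLA}.
\item[(D2)] If $J\le\bar H$, then elements of distinct cosets $Jf$ are left linearly independent over the division subring $D_J$ generated by $J$.
\item[(D3)] The additive group of $D$ has a total order invariant under left multiplication by $\bar H$.
\end{enumerate}
For (D3), Gr\"ater \cite{Gr} shows that the action of $\Q\bar H$ on the Malcev--Neumann series for a Conradian left order extends to $D$. Embed $D$ in the space of series by evaluating at $1$, and take the sign of the leading coefficient.

An \emph{action} of $H$ will mean an action $h\cdot x=hx+d(h)$ of $\bar H$ on $D$, where $d\colon\bar H\to D$ is a cocycle. Every nontrivial $h\in\bar H$ has exactly one fixed point, namely $p(h)=(1-h)^{-1}d(h)$.

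\begin{lem}\label{act}
\textup{(a)} The cocycles form a right $D$-space of dimension $\rk H-1$, and those whose action has a global fixed point form a subspace of dimension at most one. So if $\rk H\geq3$, some action has no global fixed point.

\textup{(b)} In any action of $H$, every subgroup $P\le H$ of rank two fixes a point.

\textup{(c)} Given an action and $x\in D$, there is a left order on $\bar H$ for which $h\mapsto h\cdot x$ is non-decreasing. Two nontrivial elements with different fixed points are both positive in some left order.
\end{lem}
\begin{proof}
For each letter $t$ of $r$, the Fox derivative $\partial r/\partial t$ is nonzero in $\Z G$, because its terms are distinct. By the chain rule, for any basis of any subgroup containing $r$, some derivative of $r$ is nonzero in $\Z G$. So $d(r)=0$ is a nontrivial linear condition on the values of $d$ on a basis of $H$. A cocycle with global fixed point $x$ has the form $d(h)=(1-h)x$. This proves (a).

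For (b), take a basis $u,v$ of $P$ with $\partial r/\partial v\ne0$, and move the origin to a fixed point of $u$. Then $0=d(r)=(\partial r/\partial v)d(v)$, so $v$ fixes the origin.

For (c), compare elements by $h\cdot x$ and break ties by any left order. For the last assertion, let $x$ be the fixed point of the first element, and reverse the order on $D$ or the tie-breaking order as needed.
\end{proof}

\subsection*{Annuli}
Let $1\neq k\in gMg^{-1}\cap N$ with $g\notin NM$, and put $K=\langle k\rangle$. The cosets $gM$ and $N$ span disjoint trees in the Cayley graph of $G$, in which $K$ has axes $\ell_M$ and $\ell_N$. An \emph{annulus} is an annular van Kampen diagram $Y$, with as few faces as possible, for a homotopy between $K\backslash\ell_M$ and $K\backslash\ell_N$ in $K\backslash\wt W_F$. These two circuits are simple and disjoint, so $Y$ is homeomorphic to an annulus. Its universal cover $\wt Y$ is a strip bounded by $\ell_M$ and $\ell_N$.

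An interior edge of $Y$ occupies two positions $s,s'$, which are distinct by minimality. We call $[s:s']\in F$ the \emph{piece} across that edge. Let $H(Y)$ be generated by $r$ and all the pieces. If $H\geq H(Y)$, then $Y$ lifts to $W_H$, so $H$ carries the class of $k$. Each face of $\wt Y$ then maps to a cell, which we denote by the same letter. We also write $k$ for the element of $\bar H$ that translates the strip.

Given an action of $H$, put $q_\sigma=\sigma^{-1}\cdot p(k)$. This depends only on the image of $\sigma$ in $Y$, so these points form a finite set $Q(Y)$. If $\sigma'=\sigma[s:s']$, then
\begin{equation}\label{match}
q_\sigma=[s:s']\cdot q_{\sigma'}.
\end{equation}
In particular, if $Q(Y)$ is a single point, then $H(Y)$ fixes it.

For a family $\Phi$ and a finite set $Q\subset D$, call $(s,q)\in\Phi\times Q$ \emph{matched} if $q=[s:s']\cdot q'$ for some $s'\in\Phi\setminus\{s\}$ and $q'\in Q$. Lemma \ref{block}(b) says that if every pair is matched, then $|Q|=1$.

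\begin{clm}\label{full}
Let $t$ be a letter of $r$. Let $H$ be generated by finitely many subgroups, each of which is either $t$-full of rank two, or equal to $H(Y)$ for an annulus with no boundary edge labelled $t$. Then $H$ has rank two.
\end{clm}
\begin{proof}
Take any action of $H$. Let $Q$ consist of the sets $Q(Y)$ and a fixed point of each of the given subgroups of rank two. For a family of positions labelled $t$, every pair is matched. So $Q$ is a single point, and $H$ fixes it. Now apply Lemma \ref{act}(a).
\end{proof}

Suppose that some letter of $r$ lies outside $S\cup T$. By Claim \ref{full}, any finitely many annuli lift to $W_P$ for a single $P$ of rank two. Lemma \ref{two} gives $\nu\le2$. Since the labels of the circuits $K\backslash\ell_M$ are also conjugate into $P$, it gives $\nu\le1$ when $S\cap T=\emptyset$.

\subsection*{Transitions}
From now on $X=S\cup T$. Put $A=S\setminus T$, $B=S\cap T$ and $C=T\setminus S$, and fix letters $a\in A$ and $c\in C$ of $r$. Let $\T$ be the Bass--Serre tree of $F=M*_{F(B)}N$. Since $F(B)$ is malnormal in $M$ and in $N$, distinct edges of $\T$ have trivial common stabiliser.

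After a cyclic permutation, $r=m_1n_1\cdots m_ln_l$ with $m_i\in M\setminus F(B)$ and $n_i\in N\setminus F(B)$. Let $\Ax$ be the axis of $r$ in $\T$. The $2l$ edges in one period of $\Ax$ are the \emph{transitions}. They record the places where $r$ passes between $A$ and $C$ through a possibly empty word in $B$.

A transition is \emph{free} for $H$ if its stabiliser in $H$ is trivial. Free transitions fall into families just as positions do, and the notation $[s:s']$ and the term ``matched'' apply to them. Let $n(H)$ be the number of families of free transitions.

Put $Z_H=R_H\backslash\T$ and $Z=Z_F$. The vertices of $Z$ are the cosets of $M$ and $N$ in $G$, and $g\notin NM$ says exactly that $gM$ and $N$ are not adjacent. The group $R_H$ acts freely on $\T$. Hence the natural map from the $1$-skeleton of $\wt W_H$ to $Z_H$ is an isomorphism on first homology. By Lyndon's identity theorem \cite{LS}, every cycle in either graph is the boundary of a unique finite chain of cells.

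\begin{lem}\label{circuit}
The boundary of a cell is an embedded circuit of length $2l$ in $Z$, and hence in every $Z_H$.
\end{lem}
\begin{proof}
Suppose that the boundary of $\sigma$ visits some coset, say of $M$, twice. Then a subpath containing some but not all of the $C$-edges of $\sigma$ can be closed up by a path labelled in $S$. The resulting cycle bounds a chain that is not a multiple of $\sigma$. Order $G$ so that the highest cell of this chain is higher than $\sigma$. By \eqref{top}, that cell contributes to the cycle a $c$-edge not on $\sigma$, which is impossible.
\end{proof}

It follows that \eqref{top} holds for free transitions too. Applying it to the highest and lowest cells of a chain, we obtain:
\begin{equation}\label{twoedges}
\parbox{0.84\textwidth}{If a finite chain involves at least two cells, then its boundary in $Z_H$ has at least two edges in the orbit of each family of free transitions.}
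\end{equation}

A \emph{$B$-component} of an annulus is a component of the graph formed by all its vertices and its edges labelled in $B$. Each transition of a face lies at a $B$-component.

\begin{lem}\label{partner}
Let $H\ge H(Y)$, and consider a transition of a face $\sigma$ of $\wt Y$. Either $k$ fixes the corresponding edge of $Z_H$, or its $B$-component is a finite tree at which some face with a different cell also has a transition. We call the latter a \emph{partner}.
\end{lem}
\begin{proof}
By minimality and the Freiheitssatz, a circuit of $Y$ labelled in $B$ is essential. If the $B$-component in $Y$ contains such a circuit, then the first alternative holds.

Otherwise it is a tree. Read the $A$-edges and $C$-edges that leave it in cyclic order. Two that are consecutive along $\partial Y$ are of the same kind. So the changes of kind are transitions of faces, and they alternate in direction. Suppose that two successive ones belong to the same cell. By Lemma \ref{circuit} they are the same transition, so the two faces are oppositely oriented. Corresponding vertices of these faces are joined by a path in the tree whose label is trivial in $F(B)$. The faces then cancel, contrary to minimality.
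\end{proof}

Thus a free transition always has a partner, which is a different member of its family. In particular $n(H(Y))\le l$.

Call an action of $H$ \emph{relative} if the stabiliser in $H$ of each edge of $\T$ fixes a point of $D$.

\begin{lem}\label{rel}
\textup{(a)} Suppose that $H$ is generated by finitely many subgroups $H(Y)$ and that $\rk H\ge3$. Then no transition is free for $H$, and $H$ has a relative action with no global fixed point.

\textup{(b)} Suppose that, in a relative action of $H$, a three-generator subgroup $H'$ containing $r$ fixes no point. Then $H'$ has rank three and acts on $\T$ with cyclic edge stabilisers.
\end{lem}
\begin{proof}
(a) Let $Q$ be the union of the sets $Q(Y)$, in an action with no global fixed point. For a family of free transitions every pair would be matched, by Lemma \ref{partner} and \eqref{match}. This contradicts Lemma \ref{block}(b), so there is no such family.

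In the core graph of $H$, collapse each component of the subgraph labelled in $B$ to a vertex. Mark the vertices that come from components with nontrivial fundamental group. Suppose that there are $j$ marked vertices and that the collapsed graph has rank $m$. Then $H=L_1*\cdots*L_j*F_m$, where the $L_i$ represent the nontrivial edge stabilisers.

The syllable $m_1$ gives a path between marked vertices which can backtrack only at marked vertices. If $j+m\le2$, the collapsed graph is a segment with marked ends, a circle with one marked vertex, or a circle with a tail ending at the marked vertex. The path would then cross every edge, although it contains no $C$-edge. So $j+m\ge3$.

A relative action is specified by a fixed point for each $L_i$ and by the values of $d$ on a basis of $F_m$, subject to $d(r)=0$. This gives a space of dimension at least two, which proves (a).

(b) The rank is three by Lemma \ref{act}(b). An edge stabiliser $L$ is a proper free factor of $H'$. If it is not cyclic, then $H'=L*\langle v\rangle$. Conjugating $L$ into $F(B)$ and differentiating with respect to $a$ shows that $\partial r/\partial v\ne0$ in $\Z G$. As in Lemma \ref{act}(b), $v$ then fixes the fixed point of $L$, a contradiction.
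\end{proof}

If $B=\emptyset$, all transitions are free. By Lemma \ref{rel}(a), any finitely many subgroups $H(Y)$ then generate a subgroup of rank two, and $\nu\le1$ as before. It remains to prove that $\nu\le3$ in general.

\subsection*{Tight relators}
Call a pair $(P,w)$ \emph{admissible} if $P$ has rank two, $\langle P,w\rangle\le F$ has rank three, and $\langle P,w\rangle$ acts on $\T$ with cyclic edge stabilisers. We shall always verify this by Lemma \ref{rel}(b), showing that in some relative action $w$ moves the unique fixed point of $P$.

An \emph{overlap} of the pair is a segment of $\T$ contained in $P\Ax\cap wP\Ax$. Say that $r$ is \emph{tight} if some admissible pair with $n(P)\le l$ has an overlap of length at least $\max\{n(P),2\}$. Proposition \ref{tight} shows that $\nu\le3$ if $r$ is tight.

A \emph{bridge} is a face with both an $a$-edge and a $c$-edge on the boundary of its annulus. If $Y$ has a bridge, cut $\wt Y$ along one arc through each bridge, joining the midpoints of two such edges. This divides the strip into compact \emph{sections}. Each consists of parts of two bridges and possibly some \emph{inner faces}. If there are no inner faces, the two bridges meet in a path that crosses the strip, and so:
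\begin{equation}\label{side}
\parbox{0.84\textwidth}{If a section without inner faces contains $m$ transitions of one of its bridges, and $w$ is a piece in that section, then $\Ax$ and $w\Ax$ share a segment of length $m$.}
\end{equation}

We distinguish four cases, assuming $l\ge2$ in the last three.
\begin{enumerate}
\item[(1)] $l=1$.
\item[(2)] $H(Y)$ has rank two for every annulus $Y$.
\item[(3)] Some annulus with $\rk H(Y)\ge3$ has a bridge.
\item[(4)] Some annulus with $\rk H(Y)\ge3$ has no bridge.
\end{enumerate}

\medskip\noindent\textbf{Case 1.}
Here $G$ is the amalgam of $M$ and $N$ along $F(B)*\langle m_1\rangle=F(B)*\langle n_1^{-1}\rangle$. If $g\notin NM$, then the path from $N$ to $gM$ in the tree of this amalgam passes through another coset of $N$. So every class that occurs for $(M,N)$ occurs for $(N,N)$, and $\nu\le2$.

\medskip\noindent\textbf{Case 2.}
Suppose that annuli $Y_1,\dots,Y_4$ give four different classes. The groups $P_i=H(Y_i)$ generate a subgroup of rank at least three, by Lemma \ref{two}. Take a relative action of it with no global fixed point.

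Suppose first that some $P_i$, say $P_1$, is neither $a$-full nor $c$-full. A position that forms a singleton family lies on the boundary in every face, so every face of $Y_1$ is a bridge. By \eqref{side}, there is a piece $w$ of $Y_1$ for which $\Ax$ and $w\Ax$ share at least $l$ edges. Some $P_j$ has a fixed point different from that of $P_1$, and $w$ moves it. Since $n(P_j)\le l$, the pair $(P_j,w)$ shows that $r$ is tight. This contradicts $\nu\ge4$.

So each $P_i$ is $a$-full or $c$-full. By Claim \ref{full} and Lemma \ref{two}, the $a$-full ones generate a subgroup carrying at most two classes, and so do the $c$-full ones. The second subgroup must therefore carry two classes, so it is also $a$-full. By Claim \ref{full} again, all the $P_i$ lie in one subgroup of rank two, a contradiction.

\section{Case 3: an annulus with a bridge}\label{bridged}

Let $Y$ have a bridge, and suppose that $H=H(Y)$ has rank at least three. We show that $r$ is tight. Number the sections of $\wt Y$ consecutively. Let $P_i$ be generated by $r$ and the pieces in the $i$th section, so that this section lifts to $W_{P_i}$.

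\begin{clm}\label{between}
In every left order on $\bar P_i$, the two bridges of the $i$th section have different cells, and the inner faces lie strictly between them. The group $P_i$ has rank two.
\end{clm}
\begin{proof}
An inner face has all its $a$-edges or all its $c$-edges in the interior. By \eqref{top} it has a higher and a lower neighbour, so it is neither highest nor lowest in the section. If there is no inner face, the two bridges are adjacent. This gives the first assertion.

Let $\sigma,\sigma'$ be the bridges. Take any action of $P_i$ and put $x=p(\sigma^{-1}\sigma')$. By Lemma \ref{act}(c), the point $\tau\cdot x$ is the same for all faces $\tau$ of the section. So all the pieces fix $x$, and Lemma \ref{act}(a) applies.
\end{proof}

Fix a relative action of $H$ with no global fixed point. The $P_i$ generate $H$, so two consecutive ones, say $P_0$ and $P_1$, have different fixed points. Let $\sigma$ be the bridge between these sections, and let it have $\mu_i$ transitions in section $i$. Then $\mu_0+\mu_1=2l$. Also $\mu_i\geq2$, because these transitions form a path in $Z$ from $N$ to $gM$.

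Order $\bar P_0$ so that $\sigma$ is highest in section $0$. The least member of a family of free transitions cannot lie on that side of $\sigma$, since its partner would be a higher face of the same section. Hence
\[
n(P_0)\le\mu_1,\qquad\text{and likewise}\qquad n(P_1)\le\mu_0 .
\]
If section $i$ has an inner face, then all transitions of that face have partners in the section, so $n(P_i)\le l$.

Suppose that at least one of the two sections has no inner face. By symmetry we may assume that section $1$ has none, and that either $\mu_1\le l$ or section $0$ has an inner face. Then $n(P_0)\le\min\{\mu_1,l\}$. If $w$ is a piece in section $1$, then by \eqref{side} the pair $(P_0,w)$ shows that $r$ is tight.

Suppose finally that both sections have inner faces. Lemma \ref{pair} gives $n(P_0)+n(P_1)\ge2l$, so $n(P_0)=n(P_1)=l$. Order $\bar P_1$ so that $\sigma$ is lowest in section $1$, and let $\tau$ be a lowest inner face. At the greatest member of each of the $l$ families, the partner of $\tau$ is lower than $\tau$, and so is $\sigma$. This gives $l$ arcs from $\sigma$ to $\tau$, running through distinct $B$-components.

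No face is enclosed between two of these arcs. Indeed, a highest enclosed face would have a higher neighbour across an $a$-edge or a $c$-edge. That neighbour would be $\sigma$, $\tau$ or another enclosed face, and none of these is higher.

The arcs are therefore parallel. They determine an element $w\in P_1$, nontrivial in $G$, such that $\Ax$ and $w\Ax$ share at least $l$ edges. Again $(P_0,w)$ shows that $r$ is tight. This completes Case 3.

\section{Case 4: an annulus without a bridge}\label{unbridged}

Let $Y$ have no bridge, and suppose that $H=H(Y)$ has rank at least three. By \eqref{top}, in any left order on $\bar H$ every face has a higher and a lower neighbour.

\begin{clm}\label{const}
In any action of $H$, the point $q_\sigma$ has the same value $x_M$ for all faces that meet $\ell_M$, and the same value $x_N$ for all faces that meet $\ell_N$.
\end{clm}
\begin{proof}
Fix a left order. Cap off $Y$ to a sphere and form the dual complex, with $V$ vertices, $E$ edges and $L$ regions. Its vertices are the faces of $Y$ and two poles. Direct each edge between faces from the lower face to the higher, comparing adjacent lifts in $\wt Y$. At each pole direct the edges either all inwards or all outwards.

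Call a corner a \emph{switch} if its two edges both enter or both leave its vertex. No region is bounded by a directed cycle, so each region has at least two switches. Each vertex other than a pole has at least two corners that are not switches. There are $2E$ corners, and $2L+2(V-2)=2E$, so both bounds are exact. Thus each region has just one source and one sink, and at each face the incoming edges are consecutive. This holds for every choice of directions at the poles.

Follow a curve just inside one boundary line of $\wt Y$. We claim that the faces it visits form a monotone sequence. Suppose that there is a local minimum at $\sigma$, and make the corresponding pole a source. If the curve passes just one corner of $\sigma$, then the region at that corner has two sources. Otherwise it passes a run of boundary edges of $\sigma$. These are incoming and are flanked by outgoing edges, so they are all the incoming edges at $\sigma$. But $\sigma$ has a lower neighbour. Local maxima are excluded in the same way.

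Now let $\sigma$ be a face in the sequence, and use the order of Lemma \ref{act}(c) with $x=q_\sigma$. We have $k^j\sigma\cdot x=p(k)$ for all $j$. By monotonicity, $\tau\cdot x=p(k)$ for every face $\tau$ in the sequence, that is, $q_\tau=x$.
\end{proof}

Fix a relative action with no global fixed point, and put $Q=Q(Y)$, so that $|Q|\ge2$. Then $x_M\ne x_N$. For suppose that they are equal. A face meeting the boundary has all its $a$-edges or all its $c$-edges in the interior. For a family with that label every pair is then matched, contrary to Lemma \ref{block}(b).

\begin{clm}\label{three}
If $|Q|\ge3$, then $r$ is tight.
\end{clm}
\begin{proof}
Take a family labelled $a$ and a family labelled $c$. In the first, all pairs with $q\ne x_M$ are matched. In the second, all pairs with $q\ne x_N$ are matched. So Lemma \ref{block}(a) applies to both. The sets $Q\setminus\{x_M\}$ and $Q\setminus\{x_N\}$ intersect and cover $Q$. Hence, by Lemma \ref{tri}, no left order is good, in the sense of Section \ref{tech}, for both families.

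Each family has some good order, so the second alternative of Lemma \ref{block}(a) holds for both. It gives sets $\Theta_a\ni z_a$ and $\Theta_c\ni z_c$. Consider the elements
\[
\alpha=[z_a:s]\quad(s\in\Theta_a\setminus\{z_a\}),\qquad
\gamma=[z_c:s]\quad(s\in\Theta_c\setminus\{z_c\}).
\]
No left order makes an $\alpha$ and a $\gamma$ both positive. By Lemma \ref{act}(c), all these elements have the same fixed point $x$. Let $P$ be the subgroup that they generate with $r$.

Join adjacent faces of $\wt Y$ when a piece between them lies in $P$, and call the resulting components \emph{clusters}. The point $\sigma\cdot x$ is constant on a cluster.

Fix a left order on $\bar H$ in which the greatest member $s_a$ of $\Theta_a$ is not $z_a$. If the edge $s_a$ of a face is interior, then the neighbour across it is lower and in the same cluster. So a lowest face of a finite cluster has its edge $s_a$ on $\ell_M$. Similarly, a finite cluster has a $c$-edge on $\ell_N$.

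An infinite cluster is invariant under a nontrivial power of $k$, so its faces have $q_\sigma=x$. Since $|Q|>1$, some cluster is finite. It crosses the strip, so there is no infinite cluster. Thus the clusters are discs arranged along the strip, and consecutive clusters meet in a path from $\ell_N$ to $\ell_M$. Each cluster lifts to $W_P$, because the pieces along a spanning tree of its dual graph lie in $P$.

\emph{The rank of $P$ is two.} Otherwise some $\alpha$ and $\gamma$ have different fixed points in an action of $P$, so both are positive in some left order on $\bar P$. In that order, a lowest face of a cluster has both an $a$-edge and a $c$-edge on the boundary. But there is no bridge.

\emph{A piece between different clusters moves $x$.} Note that $x\neq x_M$. Otherwise all faces of a cluster would have $q_\sigma=x$, giving $x_N=x_M$. Let $\sigma,\sigma'$ be lowest faces of two clusters, in the order fixed above, and suppose that $\sigma\cdot x=\sigma'\cdot x$. Then $\sigma^{-1}\sigma'$ fixes both $x$ and $x_M$, so it is trivial. The two faces contain the same edge of $\ell_M$, so they coincide.

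The set $P\Ax$ is connected, since each generator of $P$ takes $\Ax$ to a line meeting $\Ax$. Lift the path between two consecutive clusters to $\T$. Its ends determine two vertices, lying over $N$ and $gM$. Both clusters have an $a$-edge on $\ell_M$ and a $c$-edge on $\ell_N$. So, up to translation, both vertices lie in $P\Ax\cap wP\Ax$, where $w$ is a piece across the path. The segment between them is an overlap of the admissible pair $(P,w)$. Its length is at least two, and at most $n(P)$ by Lemma \ref{overlap}.

The boundary of a cluster tightens in $\T$ to the concatenation of two such segments. The chain of the cluster involves at least two cells. Indeed, the two boundary faces found above have distinct cells, and neither cell is shared by another face of the cluster. By \eqref{twoedges}, both segments have length exactly $n(P)$, and together they cross the orbit of each free family exactly twice.

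It remains to show that $n(P)\le l$. If not, some free family is a singleton. Then $r$ crosses the corresponding edge of $P\backslash\T$ once, so this edge gives a splitting $P=P'*\langle r\rangle$. The boundary label of a cluster has two letters $r^{\pm1}$ in this splitting and has trivial image in $P'$. It is therefore a product of two conjugates of $r^{\pm1}$. By minimality every cluster has at most two faces, which gives $Q=\{x_M,x_N\}$, a contradiction.
\end{proof}

For the rest of the section, $Q=\{x_M,x_N\}$, and we speak of \emph{$M$-faces} and \emph{$N$-faces} accordingly. By Lemma \ref{block}(b), some $a$-position $s_a$ is unmatched with $x_M$. So every $M$-face has its edge $s_a$ on $\ell_M$. Similarly, every $N$-face has a certain $c$-edge $s_c$ on $\ell_N$. In particular, distinct faces of $\wt Y$ have distinct cells.

Every face meets the boundary. By Claim \ref{const}, the single linear condition $x_M=x_N$ on an arbitrary cocycle therefore forces a global fixed point. Hence $\rk H=3$ by Lemma \ref{act}(a). By Lemma \ref{rel}, the edge stabilisers in $H$ are cyclic, and those of the transitions are nontrivial.

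Let $\Lambda$ be the graph with vertex set $\bar H\cdot Q\subset D$ in which each cell $\sigma$ is an edge from $\sigma\cdot x_M$ to $\sigma\cdot x_N$. It is connected, because the pieces generate $\bar H$. A circuit would give $\lambda(x_M-x_N)=0$ with $0\neq\lambda\in\Z\bar H$. So $\Lambda$ is a tree, with trivial edge stabilisers. All the faces of $\wt Y$ are edges at the vertex $p(k)$.

\begin{clm}\label{layers}
\textup{(a)} If an edge $e$ of $Z_H$ lies on a cell, then the cells containing $e$ form a line in $\Lambda$.

\textup{(b)} Join two faces of $\wt Y$ by one arc for each edge of $Z_H$ that they share. In each component of this graph, the $N$-faces, if any, have the form $k_0^i\sigma$ and the $M$-faces, if any, have the form $k_0^i\tau$, for $i\in\Z$ and a single $k_0\ne1$. For suitable indexing, $\sigma$ can be joined only to $k_0^{\pm1}\sigma$, $\tau$ and $k_0\tau$. The only $M$-faces that can be joined to $\tau$ are $k_0^{\pm1}\tau$.
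\end{clm}
\begin{proof}
(a) Consider the $4l$ pairs $(e,q)$, where $e$ is an edge in $Z_H$ of the cell $1$ and $q\in Q$. By Lemma \ref{partner}, a free $\bar H$-orbit that contains one of these pairs contains at least two. By Lemma \ref{pair}, there are at least $2l$ such orbits. So every pair has trivial stabiliser, and its orbit contains exactly one other pair.

This says that the cells containing $e$ form a subgraph of $\Lambda$ with all valences two. It has finitely many orbits under the cyclic stabiliser of $e$. Each component is therefore the axis of that stabiliser, so there is only one.

(b) By (a), partners are unique. The arcs are exactly those between partners, and can be drawn disjointly through the $B$-components. The stabiliser $K_0\le\bar H$ of $p(k)$ and of a component acts simply transitively on the $N$-faces of the component, and on its $M$-faces. It is nontrivial, since two different cells cannot have the same boundary circuit.

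If there are $N$-faces, then $K_0$ acts freely on the tree labelled in $T$ that contains $\ell_N$, and it has an orbit of edges inside $\ell_N$. So it is an infinite cyclic group $\langle k_0\rangle$ translating $\ell_N$. The same applies to $M$-faces and $\ell_M$.

Every face is attached to a boundary line. Hence an arc from $\sigma$ to $k_0^i\sigma$ with $|i|\geq2$ would cross its own translate by $k_0$, and likewise for $\tau$. If $\sigma$ were joined to $k_0^i\tau$ and $k_0^j\tau$ with $j\ge i+2$, then the translate of the first arc by $k_0$ would cross the second.
\end{proof}

\begin{clm}\label{long}
If two faces of $\wt Y$ are joined by at least $l$ arcs, then $r$ is tight.
\end{clm}
\begin{proof}
The arcs between two faces enclose no face. So, if there are $m>0$ of them, they determine an element $w\in H$, nontrivial in $\bar H$, such that $\Ax$ and $w\Ax$ share $m$ edges. This element induces a partial injection with $m$ arrows on the $2l$ transitions. There are $2l-m$ orbits that are not periodic, and a periodic transition is not free for $\langle r,w\rangle$. Thus $n(\langle r,w\rangle)\le2l-m$.

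Suppose that no $N$-face is joined to an $M$-face. Then each face is joined to each of its two neighbours by $l$ arcs. We obtain elements $w$ fixing $x_M$ and $w'$ fixing $x_N$, and the pair $(\langle r,w\rangle,w')$ shows that $r$ is tight.

Otherwise some component contains faces of both kinds. All components are infinite, so by planarity it is the only one. Two faces of the same kind are now joined by fewer than $l$ arcs. So we may suppose that $\sigma$ and $\tau$ are joined by $m\geq l$ arcs, giving an element $w$. Put $P=\langle r,w\rangle$, so that $n(P)\le2l-m\le l$.

The other $4l-2m$ arcs at $\sigma\cup\tau$ go to $k_0^{\pm1}(\sigma\cup\tau)$, half to each. A curve from $\ell_N$ to $\ell_M$ crossing one half gives an overlap of length $2l-m\geq2$ for a pair $(P,w')$, where $w'$ maps to $\sigma^{-1}k_0\sigma$. Since $w'$ fixes $x_N$ and $w$ does not, this pair is admissible, and $r$ is tight.
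\end{proof}

\begin{clm}\label{short}
If no two faces of $\wt Y$ are joined by $l$ or more arcs, then $\nu\le2$.
\end{clm}
\begin{proof}
Now each face is joined to both of its neighbours of the same kind, and to a face of the other kind. As above, the graph of Claim \ref{layers}(b) is connected. The cells at any vertex $u$ of $\Lambda$ form a disjoint union of translates of this graph. Consequently:
\begin{equation}\label{exits}
\parbox{0.84\textwidth}{If $E$ is a finite nonempty set of cells at $u$, then at least three other cells at $u$ share an edge of $Z_H$ with a member of $E$.}
\end{equation}

First, $Z_H$ has no circuit of length two. To see this, consider the subtree of $\Lambda$ spanned by a finite nonzero chain. If it is a star, then \eqref{exits} gives three edges in the boundary of the chain. If not, it has two vertices at which all but one of its edges are terminal. By \eqref{exits} and Claim \ref{layers}(a), each of these gives two boundary edges. So Lemma \ref{rigid} applies to $H$.

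Next let $\lambda$ be a nonzero closed $K'$-chain in $\bar H$, as defined in Section \ref{tech}. Call the axis or the fixed vertex of $K'$ in $\Lambda$ the \emph{core}. An edge of $Z_H$ on a cell can have nontrivial stabiliser in $K'$ only if its line is the core.

The support of $\lambda$ is not contained in an axis. For then the $2l$ lines through a cell of $\lambda$ would each continue along the axis, and two cells at a vertex would share $l$ edges.

So take a cell of $\lambda$ outside the core and as far from it as possible, and let $u$ be its nearer end. Suppose that $u$ is not fixed by $K'$. The cells of $\lambda$ at $u$ that point away from the core form a finite set $E$. At most two cells at $u$ do not point away. By \eqref{exits}, there is a line, other than the core, that contains exactly one cell of $\lambda$. This is impossible, as $\lambda$ is closed.

Hence $\lambda$ is supported on the cells at a vertex fixed by $K'$. An edge of $Z_H$ on one of these cells lies on exactly two of them. So $\lambda$ is a finite linear combination of translates of the chain of $\wt Y$. By Lemma \ref{rigid} and \eqref{lines}, every class that occurs is the class of one of the two boundary lines of $\wt Y$.
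\end{proof}

This completes Case 4. The upper bounds in Theorem \ref{main} now follow from the results of the next section.

\section{Technical results}\label{tech}

In the first three lemmas we fix an action of $H$. Let $Q\subset D$ be finite and nonempty. Given a left order on $\bar H$, call an element of $D$ \emph{small} if it is a sum of terms $h(q-q')$ with $h<1$ and $q,q'\in Q$. The first proof adapts an argument of Linnell \cite{Ln}.

\begin{lem}\label{tri}
If all differences of points of $Q$ are small, then $|Q|=1$.
\end{lem}
\begin{proof}
Write $Q=\{q_0,\dots,q_m\}$, and let $v$ be the column with entries $q_i-q_0$ for $i\geq1$. Then $(I-U)v=0$ for a matrix $U$ over $\Z\bar H$ supported on negative elements. It suffices to show that $I-U$ is invertible over the affiliated operators.

Order the standard basis $he_i$ of $\ell^2(\bar H)^m$ lexicographically, first by $h$. The vector $he_i(I-U)$ equals $he_i$ plus a combination of earlier basis vectors. Subtract from it its projection on the closed span of the earlier vectors $h'e_j(I-U)$. The resulting vectors are nonzero and mutually orthogonal, and they form $m$ free $\bar H$-orbits. So the closure of the image of $I-U$ has von Neumann dimension $m$, as required.
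\end{proof}

Let $\Phi$ be a family of positions or of free transitions. Call a left order \emph{good} for $\Phi$ if, for some $s\in\Phi$, all differences of the points matched with $s$ are small.

\begin{lem}\label{block}
\textup{(a)} Suppose that each $s\in\Phi$ is matched with at least two points of $Q$. Then either every left order is good, or there are $\Theta\subset\Phi$ with $|\Theta|\ge2$ and $z\in\Theta$ such that:
\begin{enumerate}
\item[(i)] every order in which $z$ is not the greatest member of $\Theta$ is good;
\item[(ii)] if $s\in\Theta\setminus\{z\}$ and $q=[s:s']\cdot q'$ with $q,q'\in Q$, then $s'\in\Theta$.
\end{enumerate}
In either case some order is good.

\textup{(b)} If every pair in $\Phi\times Q$ is matched, then $|Q|=1$.
\end{lem}
\begin{proof}
Fix $s_0\in\Phi$. Form a bipartite graph with one edge from $s\in\Phi$ to $[s_0:s]\cdot q\in D$ for each matched pair $(s,q)$. This graph is finite and simple, with all valences at least two. So it has a $2$-connected block containing at most one cut vertex. Let $\Theta$ be the set of members of $\Phi$ in this block.

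Suppose that the greatest member $s$ of $\Theta$ is not a cut vertex. Then any two edges $(s,q)$ and $(s,q')$ lie on a circuit in the block. The differences of successive points of $D$ round this circuit sum to zero. Multiplying by $[s:s_0]$, we express $q-q'$ as a sum of terms $[s:s'](q_1-q_2)$ with $s'<s$. So the order is good.

If no member of $\Theta$ is a cut vertex, then all orders are good. Otherwise let $z$ be the cut vertex. Then (i) holds. So does (ii), since neither $s$ nor an adjacent point of $D$ is a cut vertex. Of two opposite orders, at least one is good. This proves (a), and (b) follows from (a) and Lemma \ref{tri}.
\end{proof}

\begin{lem}\label{pair}
Suppose that the action is relative, and let $x\neq x'$ be points of $D$. As $e$ runs over the edges in $Z_H$ of the cell $1$, the pairs $(e,x)$ and $(e,x')$ meet at least $2l$ free $\bar H$-orbits. Hence, if $P,P'\le H$ fix $x,x'$ respectively, then $n(P)+n(P')\ge2l$.
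\end{lem}
\begin{proof}
Let $f_1^{-1}e,\dots,f_m^{-1}e$ be the edges of the cell that lie in one orbit. The stabiliser $J$ of $e$ fixes a point $o$, and the cosets $Jf_i$ are distinct. By (D2), the $m$ elements
\[
f_i(x-x')=(f_i\cdot x-o)-(f_i\cdot x'-o)
\]
are left independent over $D_J$. The vectors $u-o$, for $u$ in a single $J$-orbit, span a $D_J$-space of dimension at most one. So the points $f_i\cdot x$ and $f_i\cdot x'$ meet at least $m$ orbits of $J$ other than $\{o\}$, and these orbits are free. Now sum over the orbits of edges.
\end{proof}

The remaining results concern chains. Let $K\le\bar H$ be infinite cyclic. A \emph{$K$-chain} is a $K$-invariant integer combination of cells, involving finitely many orbits. It is \emph{closed} if its boundary vanishes on every edge of $Z_H$ with trivial stabiliser in $K$. We freely replace $K$ by a subgroup of finite index. The signed sum of the faces of $\wt Y$, for an annulus $Y$, is a closed chain.

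Each coset of $M$ or $N$ in the Cayley graph of $G$ contains at most one $K$-invariant line. Such a line either has an $A$-edge or a $C$-edge, which lies on no other such line, or it is labelled in $B$. So these lines are linearly independent as $1$-chains. A line labelled in $T$ determines a class, which is unchanged by translation. Therefore:
\begin{equation}\label{lines}
\parbox{0.84\textwidth}{Suppose that the chain of an annulus is a finite sum of $K$-chains whose boundaries in the Cayley graph are combinations of such lines. Then $\ell_N$ is one of the lines that appear.}
\end{equation}

\begin{lem}\label{rigid}
Suppose that $H$ has rank three, acts on $\T$ with cyclic edge stabilisers, and has no free transition. Suppose also that $Z_H$ has girth at least $\delta\ge4$. Then:
\begin{enumerate}
\item[(a)] $\bar H$ embeds in $G$, and the edges of $Z_H$ that lie on cells embed in $Z$;
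\item[(b)] $Z$ has girth at least $\delta$;
\item[(c)] every closed chain in $G$ is a finite sum of translates of closed chains in $\bar H$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the graph of groups given by the minimal $H$-subtree of $\T$. If $t_v$ counts the edges at $v$ with trivial group, then
\[
-2=\sum_v\bigl(\chi(H_v)-t_v/2\bigr),
\]
and no term is positive. If two edges of the tree at a vertex have nontrivial stabilisers, then the vertex group is not cyclic. This applies to the vertices of both types on $\Ax$. So they give exactly two vertices of the quotient, each with a group of rank two and with $t_v=0$. Any further vertex adjacent to these would give a negative term. Hence there is no other vertex.

The edge groups at a vertex are distinct factors in its Kurosh decomposition relative to $F(B)$, so there are one or two edges. We obtain
\[
H=\langle\beta,u,v\rangle\qquad\text{or}\qquad H=\langle\beta,\ u\beta'u^{-1},\ uv^{-1}\rangle,
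\]
where $u\in M\setminus F(B)$, $v\in N\setminus F(B)$ and $1\ne\beta,\beta'\in F(B)$. The edge groups are generated by $\beta$ and, in the second case, by $u\beta'u^{-1}$.

Put $M'=F(B)*\langle u\rangle$, $N'=F(B)*\langle v\rangle$ and $F'=F(B)*\langle u\rangle*\langle v\rangle$. Then $G=M*_{M'}\bar F'*_{N'}N$, so $\bar F'\le G$. Also $F'$ is a graph of groups with vertex groups $H$ and $F(B)$, joined along the one or two cyclic groups just listed. In the second case $u$ is the stable letter. So $\bar F'$ splits in the same way, with $\bar H$ in place of $H$. This proves (a).

Join each coset $f\bar H$ in $G$ to the edges of $Z$ that lie on its cells. This \emph{incidence graph} is a disjoint union of copies of the Bass--Serre tree of $\bar F'$, so it is a forest. Given a chain $\lambda$, keep only those incidences for which the edge appears in the boundary of the restriction of $\lambda$ to the coset.

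If $\lambda$ is finite and nonzero, we get a finite forest in which every coset that remains has valence at least $\delta$. It has at least $\delta$ leaves, each of which is an edge of $\partial\lambda$. This proves (b).

Let $\lambda$ be a closed $K$-chain. Discard also the edges of $Z$ with nontrivial stabiliser in $K$. Then no edge of $Z$ has valence one. A coset with nontrivial stabiliser has valence zero or infinity. A coset with trivial stabiliser is incident to at most one discarded edge, since the incidence graph is a forest. So it has valence at least three if it meets the support of $\lambda$.

But a forest without leaves, on which $K$ has finitely many orbits of edges, is a union of lines and isolated vertices. Hence each coset meeting the support has nontrivial stabiliser and valence zero. This proves (c).
\end{proof}

Now let $(P,w)$ be admissible, with an overlap $y$ of length $m$. Put $H=\langle P,w\rangle=P*\langle w\rangle$ and $n=n(P)$. Let $\Sigma$ be the tree with vertices $fP$ and with an edge $f$ from $fP$ to $fwP$, for $f\in H$. For an edge $e$ of $\T$, let $\Sigma_e\subset\Sigma$ consist of the vertices $fP$ with $e\subset fP\Ax$ and the edges $f$ with $e\subset fy$.

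\begin{lem}\label{overlap}
We have $m\le n$. If $m=n$, then no transition is free for $H$, and each nonempty $\Sigma_e$ is connected.
\end{lem}
\begin{proof}
The group $H$ acts on the forest $\bigsqcup_e\Sigma_e$. There are $m$ orbits of edges, all free, and $n$ free orbits of vertices. The other vertices have infinite cyclic stabilisers. The stabiliser of a component is cyclic. Taking Euler characteristics, we see that $n-m$ is the number of orbits of components with trivial stabiliser. So $m\le n$.

If $m=n$, then every component has nontrivial stabiliser. Two components of one $\Sigma_e$ would then be invariant under a common nontrivial element of the stabiliser of $e$. That element would fix the path between them, whereas $\Sigma$ has trivial edge stabilisers.
\end{proof}

\begin{prop}\label{tight}
If $r$ is tight, then $\nu\le3$.
\end{prop}
\begin{proof}
Keep the notation above. By Lemma \ref{overlap} we have $2\le m=n\le l$. By Lemma \ref{circuit} and \eqref{twoedges}, $Z_P$ has girth at least $2n$. So $y$ and $w^{-1}y$ embed in $Z_P$.

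Let $\bar\Sigma$ be the corresponding tree for $\bar H=\bar P*\langle w\rangle$. The components of $R_H\backslash\bigsqcup_e\Sigma_e$ correspond to the edges of $Z_H$ that lie on cells. By the previous paragraph they map to $\bar\Sigma$ by immersions, so they embed as subtrees. Hence the edges of $Z_P$ that lie on cells embed in $Z_H$, and:
\begin{equation}\label{convex}
\parbox{0.84\textwidth}{An edge of $Z_H$ lying on cells from two cosets of $\bar P$ lies in $fy$, for every edge $f$ of $\bar\Sigma$ between these cosets.}
\end{equation}

Write $\lambda_u$ for the restriction of a chain $\lambda$ to a coset $u$ of $\bar P$. If $\lambda_u$ is finite and nonzero, then its boundary has at least $2n$ edges, whereas $fy$ has only $n$. Suppose that a finite chain meets several cosets. By \eqref{convex}, each leaf of the subtree that they span contributes at least $n$ edges to its boundary. So $Z_H$ has girth at least $2n\ge4$, and Lemma \ref{rigid} applies.

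In particular, the ends of $y$ are distinct and non-adjacent in $Z$. By Theorem \ref{collins}, their common stabiliser in $G$ is cyclic. If it is nontrivial, let $\ell_0,\ell_1$ be its axes in these two cosets of the Cayley graph.

Let $\lambda\neq0$ be a closed $K$-chain in $\bar H$. Call the fixed vertex or the axis of $K$ in $\bar\Sigma$ the core. If an edge of $Z_H$ on a cell has nontrivial stabiliser in $K$, then its subtree contains the core.

Suppose that $\lambda_u\ne0$ for some $u$ outside the core, and take $u$ as far from the core as possible. By \eqref{convex}, $\partial\lambda_u$ lies in $fy$, where $f$ is the edge from $u$ towards the core. This is impossible, since $2n>n$. So $\lambda$ is supported on the core, and there are two possibilities.

\emph{The core is a vertex.} After a translation, $\lambda$ is a closed chain in $\bar P$. Its boundary in $K\backslash Z_P$ is a cycle supported on edges that we may take to be fixed by $K$. These edges are pairwise disjoint, so the cycle is zero. By the Mayer--Vietoris sequence, the boundary of $\lambda$ in $K\backslash\wt W_P$ is a combination of circuits labelled in $S$ or in $T$. So its boundary in the Cayley graph of $G$ is a combination of lines, and those labelled in $T$ have classes carried by $P$.

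\emph{The core is an axis.} If $\lambda_u\ne0$, then $\partial\lambda_u$ lies in $fy\cup f'y$, where $f$ and $f'$ are the edges of the axis at $u$. By the bound on the girth, these two paths have no common edge and together form a circuit. By \eqref{convex}, the second of them is also the first path for the next coset in the support.

We thus obtain a sequence of translates $y_i$ of $y$, all with the same two ends, such that the successive nonzero restrictions have boundaries $\kappa(y_i-y_{i+1})$ for a fixed integer $\kappa$. Lift the $y_i$ equivariantly to paths $\pi_i$ in the Cayley graph of $G$, joining the two end cosets. The Cayley graph and $Z$ have the same first homology. So the $i$th restriction has boundary $\kappa(\pi_i-\pi_{i+1})$ plus chains in those two cosets. Summing over $i$, we find that $\partial\lambda$ is a translate of a combination of $\ell_0$ and $\ell_1$.

By Lemma \ref{rigid}(c) and \eqref{lines}, every class that occurs is carried by $P$ or is the class of $\ell_0$ or $\ell_1$. So $\nu\le4$.

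Suppose that $\nu=4$. Then $P$ carries two classes, so it is $a$-full. Also $\ell_0$ and $\ell_1$ are both labelled in $T$, and they lie in different cosets of $N$. Up to translation, they bound the universal cover of an annulus $Y$ for the pair $(N,N)$. By Claim \ref{full}, $\langle P,H(Y)\rangle$ has rank two. But it carries all four classes, contrary to Lemma \ref{two}.
\end{proof}

\section{Final remarks}\label{final}

We first show that the bounds of Theorem \ref{main} are attained. In $\langle a,c,t: tat^{-1}=c\rangle$, the class of $c$ occurs for $M=F(a)$ and $N=F(c)$. The classes of $a$ and $c$ both occur for $M=N=F(a,c)$.

\begin{lem}
Put $u=ab_1a^{-1}$ and $v=cb_2c^{-1}b$, and let
\[
G=\langle a,b,b_1,b_2,c : uvub=vuv\rangle,\quad M=F(a,b,b_1,b_2),\quad N=F(b,b_1,b_2,c).
\]
Then three different classes occur.
\end{lem}
\begin{proof}
The relation can be written as $u=(vu)(cb_2c^{-1})(vu)^{-1}$, and also as $v=(uv)(ub)(uv)^{-1}$. With $g=a^{-1}vuc$ and $g'=uv$, this gives
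\[
b_1\in gMg^{-1}\cap N,\qquad b_2\in g^{-1}Mg\cap N,\qquad v\in g'Mg'^{-1}\cap N .
\]
These three elements are independent in the abelianisation of $N$, so their classes are different.

Map $G$ to the symmetric group on five points, acting on the left, by
\[
a\mapsto(14)(25),\qquad c\mapsto(25)(34),\qquad b\mapsto1,\qquad b_1,b_2\mapsto(45).
\]
Then $u\mapsto(12)$ and $v\mapsto(23)$, so the relation holds. The group $M$ fixes $3$ and the group $N$ fixes $1$, so no element of $NM$ takes $3$ to $1$. Each of $g$, $g^{-1}$ and $g'$ takes $3$ to $1$.
\end{proof}

This completes the proof of Theorem \ref{main}. Its case $M=N$ says that a Magnus subgroup is malnormal away from two cyclic subgroups.

\begin{cor}
Every Magnus subgroup $M$ of a one-relator group $G$ has two cyclic subgroups with the following property. If $h\in M$ is not conjugate in $M$ into either of them, then $g^{-1}hg\in M$ implies $g\in M$. In particular, the centraliser of $h$ in $G$ is cyclic, and any element of $M$ that is conjugate to $h$ in $G$ is conjugate to it in $M$.
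\end{cor}

Two questions are not settled here. Our rank counts take place in a free group, and we do not know whether the bound of three holds for the one-relator products considered in \cite{HS}. Nor does the proof answer the algorithmic question raised in \cite{C2}: given $g$, decide whether $g\in NM$ and compute $gMg^{-1}\cap N$.

\end{document}
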